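\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\bcdot}{\boldsymbol{\cdot}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\jb}[1]{\langle #1\rangle}

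\begin{document}

\title{A short proof of the asymptotic behavior of the vorticity
of a plane viscous flow past a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vorticity of a steady Navier-Stokes flow in a plane exterior domain is
studied at large distances, for a nonzero limiting velocity. Guillod and Wittwer
found its leading term in every direction and showed that the algebraic rate of
decay varies with the angle and with the net force. Their argument is a fixed
point built on convolution estimates for a Bessel kernel, and it needs a
smallness assumption. Here we obtain the same expansion, with the same remainder,
by simpler means. The upper bound comes from the maximum principle with one
explicit barrier. In parabolic coordinates the normalized vorticity then solves
an Ornstein-Uhlenbeck equation, and its convergence is read off from Gaussian
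averages. The smallness assumption turns out to be unnecessary.
\end{abstract}
{\small\noindent\textit{Keywords:} Navier-Stokes equations, Vorticity, Asymptotic
behavior, Maximum principle, Mehler formula\\
\textit{MSC class:} 76D05, 35Q30, 35B40, 35B50, 76D25}

\section{Introduction}

Let $\mathcal{B}\subset\mathbb{R}^{2}$ be a smooth bounded domain containing the
origin. A steady viscous flow in
$\Omega=\mathbb{R}^{2}\setminus\overline{\mathcal{B}}$ obeys
\begin{equation}
\begin{aligned}
\Delta\bu-\bnabla p&=\bu\bcdot\bnabla\bu+\bff\,, & \bnabla\bcdot\bu&=0\,,\\
\bu|_{\partial\mathcal{B}}&=\bu^{*}\,, & \lim_{|\bx|\to\infty}\bu&=\bu_{\infty}\,.
\end{aligned}
\label{eq:ns}
\end{equation}
The force $\bff$ has compact support, the boundary value $\bu^{*}$ carries no
flux, and the nonzero vector $\bu_{\infty}$ is normalized to $2\be_{1}$ by a
rotation and a scaling. Solutions are understood in the classical sense. In
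particular $\bu$ is $C^{1}$ up to the boundary and smooth away from the support
of $\bff$, where the vorticity $\omega=\partial_{1}u_{2}-\partial_{2}u_{1}$ solves
\begin{equation}
\Delta\omega-\bu\bcdot\bnabla\omega=0\,.\label{eq:vort}
\end{equation}

Accounts of the theory of \eqref{eq:ns} are given by
\citet[Chapter XII]{Galdi} and \citet{KR}. For small data, \citet{FS} constructed
solutions by perturbing the Oseen system. \citet{Babenko} and \citet{Clark}
obtained expansions of $\omega$ whose leading term dominates the error only in
the wake. The behavior in the other directions was determined by
\citet[Theorem 2]{GW}. Assuming that $\bu-\bu_{\infty}$ is close, in a weighted
norm, to $2\bnabla(A\log r+B\theta)$, they proved that
\begin{equation}
\omega=w\left[\mu(\theta)+O(r^{-\varepsilon})\right],\qquad
w=r^{A(1-\cos\theta)+B\sin\theta-1/2}\,\e^{-r(1-\cos\theta)}\,,\label{eq:w}
\end{equation}
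where $\varepsilon\in(0,1/2)$ is the exponent appearing in that norm. Their
proof, the only one known to us, uses the Green function
$\frac{1}{2\pi}\e^{|\bx|-|\bx_{0}|}K_{0}(|\bx-\bx_{0}|)$. Anisotropic bounds on
this kernel and a convolution lemma allow them to construct a solution by
contraction. A uniqueness argument identifies this solution with the given one,
and a second set of integral estimates gives the limit.

We prove \eqref{eq:w} by working on the given solution throughout. There are two
observations. First, $(1-r^{-\varepsilon/2})\,w$ is a supersolution of
\eqref{eq:vort}, so $h=\omega/w$ is bounded. Second, the principal part of the
equation for $h$ is $\Delta-2\partial_{r}$, and the substitution $\bx=\bz^{2}/4$,
where the square is the complex one, gives
\begin{equation}
r\left(\Delta_{\bx}-2\partial_{r}\right)=\Delta_{\bz}-\bz\bcdot\bnabla_{\bz}\,.
\label{eq:square}
\end{equation}
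The operator on the right is inverted by Gaussian averages, so its estimates
reduce to elementary integrals over $(0,1)$. The Bessel functions, the convolution
estimates, the fixed point and the uniqueness argument all disappear, and so does
the smallness condition.

The weight $w$ and the idea of dividing by it, up to the factor $r^{-1/2}$, belong
to \citet{GW}; we redo that computation in Lemma~\ref{lem:conj}. The maximum
principle for $\omega$ is a classical tool for this problem
\citep{GiWe,Amick}. The complex square is the usual passage to parabolic
coordinates, also known as the transformation of \citet{LC}, and a conformal map
was used by \citet{Guillod} to describe wakes when $\bu_{\infty}=\bzero$.
Estimating solutions of the Ornstein-Uhlenbeck equation through Mehler's formula
is standard in Stein's method \citep{Barbour,Goetze}, where a logarithmic loss
like the one in \eqref{eq:grad} also occurs \citep{GMS}. None of the results of
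these papers is used in the proof.

We do use two textbook facts. One is the weak maximum principle: if $\bb$ is
bounded and $\Delta\varphi+\bb\bcdot\bnabla\varphi\geq0$ in a bounded domain, with
$\varphi$ smooth up to the boundary, then the maximum of $\varphi$ is reached on
the boundary \citep[Theorem 3.1]{GT}. The other is the interior estimate: if
$\varphi$ is a smooth solution of
$\Delta\varphi+\bb\bcdot\bnabla\varphi+c\varphi=0$ in the unit disk $D$ centered
at $\bx$, with $|\bb|,|c|\leq M$, then
\begin{equation}
|\varphi(\bx)|+|\bnabla\varphi(\bx)|\leq C(M)\,\|\varphi\|_{L^{2}(D)}\,.
\label{eq:interior}
\end{equation}
This is \citet[Theorem 9.11]{GT} with $p=2$ and then $p=4$, combined with the
Sobolev embedding.

\paragraph{Notation}
The polar coordinates of $\bx$ are $(r,\theta)$, and $b_{r}$, $b_{\theta}$ are the
components of a vector $\bb$ along $\be_{r}$, $\be_{\theta}$. We write
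$X\lesssim Y$ or $X=O(Y)$ for $|X|\leq CY$. The constant may depend on the solution
and on the exponents, but not on the point or on the parameters $t,\tau,\lambda$
below. We set $\jb{\bz}=2+|\bz|$. Since $\jb{\bz+\by}\leq\jb{\bz}\jb{\by}$ and
$t\jb{\bz}\leq\jb{t\bz}\leq\jb{\bz}$ for $0<t\leq1$, we have, for $|\gamma|\leq1$
and $\gamma_{+}=\max(\gamma,0)$,
\begin{equation}
\jb{\bz+\by}^{-\gamma}\leq\jb{\bz}^{-\gamma}\jb{\by}\,,\qquad
\jb{t\bz}^{-\gamma}\leq t^{-\gamma_{+}}\jb{\bz}^{-\gamma}\,.\label{eq:peetre}
\end{equation}

\section{Asymptote for the model problem}

Let $N=\Delta-\bz\bcdot\bnabla$ be the Ornstein-Uhlenbeck operator. The
following statement says that the gradient of $H$ decays like $NH$, that its
radial component gains almost one more power, and that $H$ converges along rays.

\begin{prop}
\label{prop:ou}
Let $H\in C^{\infty}(\mathbb{R}^{2})$ be bounded, with
$|\bnabla H|\lesssim\jb{\bz}$. If $|NH|\lesssim\jb{\bz}^{-\gamma}$ for some
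$\gamma\in[-1,1)$, then
\begin{equation}
|\bnabla H|\lesssim\jb{\bz}^{-\gamma}\,,\qquad
|\bz\bcdot\bnabla H|\lesssim\jb{\bz}^{-\gamma}\log\jb{\bz}\,.\label{eq:grad}
\end{equation}
If in addition $\gamma>0$, then for all $\lambda>1$ and $\bz\neq\bzero$,
\begin{equation}
|H(\lambda\bz)-H(\bz)|\lesssim|\bz|^{-\gamma}\,.\label{eq:cauchy}
\end{equation}
\end{prop}

\begin{proof}
Put $Q=NH$ and $\rd m=\frac{1}{2\pi}\e^{-|\by|^{2}/2}\rd\by$. For $0<t\leq1$,
Mehler's averages are
\[
P_{t}\varphi(\bz)=\int_{\mathbb{R}^{2}}\varphi(\bxi)\,\rd m\,,\qquad
\bxi=t\bz+\sigma\by\,,\qquad\sigma=\sqrt{1-t^{2}}\,,
\]
so $P_{1}$ is the identity. Let $t<1$. As $\bnabla H$ and $\Delta H$ grow at most
polynomially, we have $\Delta P_{t}H=t^{2}P_{t}\Delta H$, and an integration by
parts gives $\int\by\bcdot\bnabla H(\bxi)\,\rd m=\sigma P_{t}\Delta H$. Using
$t\partial_{t}\bxi=\bxi-\by/\sigma$ and $t\bz=\bxi-\sigma\by$, we get
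\[
t\partial_{t}P_{t}H=P_{t}(\bz\bcdot\bnabla H)-P_{t}\Delta H\,,\qquad
\bz\bcdot\bnabla P_{t}H=P_{t}(\bz\bcdot\bnabla H)-\sigma^{2}P_{t}\Delta H\,.
\]
This yields the classical identities
\begin{equation}
NP_{t}H=P_{t}Q\,,\qquad
P_{t_{1}}H-P_{t_{2}}H=\int_{t_{1}}^{t_{2}}P_{t}Q\,\frac{\rd t}{t}
\qquad(0<t_{1}<t_{2}\leq1)\,.\label{eq:mehler}
\end{equation}
If $\bxi$ is taken as the variable of integration, the derivatives in $\bz$ fall
on the Gaussian. By \eqref{eq:peetre}, for $k=0,1,2$,
\begin{equation}
|\bnabla^{k}P_{t}Q|
\lesssim\frac{t^{k}}{\sigma^{k}}\int\jb{\by}^{k}\jb{\bxi}^{-\gamma}\rd m
\lesssim\frac{t^{k}}{\sigma^{k}}\jb{t\bz}^{-\gamma}
\leq\frac{t^{k-\gamma_{+}}}{(1-t)^{k/2}}\jb{\bz}^{-\gamma}\,.\label{eq:smooth}
\end{equation}
Likewise $|\bnabla^{k}P_{t}H|\lesssim(t/\sigma)^{k}$ because $H$ is bounded, so
$\bnabla P_{t}H$ and $\Delta P_{t}H$ vanish as $t\to0$. We differentiate the second
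identity in \eqref{eq:mehler} on the intervals $(\tau,1)$ and $(t_{1},\tau)$, and
let $t_{1}\to0$. Since $\gamma_{+}<1$, we find for $0<\tau<1$
\begin{align*}
|\bnabla H-\bnabla P_{\tau}H|&\lesssim
\jb{\bz}^{-\gamma}\int_{\tau}^{1}\frac{t^{-\gamma_{+}}\,\rd t}{\sqrt{1-t}}
\lesssim\jb{\bz}^{-\gamma}\sqrt{1-\tau}\,,\\
|\Delta P_{\tau}H|&\lesssim\jb{\bz}^{-\gamma}\int_{0}^{\tau}\frac{\rd t}{1-t}
=\jb{\bz}^{-\gamma}\log\frac{1}{1-\tau}\,.
\end{align*}
The limit $\tau\to0$ in the first line is the first bound in \eqref{eq:grad}. For
the second bound, write $NP_{\tau}H=P_{\tau}Q$ as
\[
\bz\bcdot\bnabla H=\bz\bcdot\left(\bnabla H-\bnabla P_{\tau}H\right)
+\Delta P_{\tau}H-P_{\tau}Q\,.
\]
At a given point $\bz$, the choice $\tau=1-\jb{\bz}^{-2}\geq3/4$ makes each of the
three terms $O(\jb{\bz}^{-\gamma}\log\jb{\bz})$.

Finally let $\gamma>0$. At the point $\lambda\bz$, with $t_{1}=1/\lambda$ and
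$t_{2}=1$, formula \eqref{eq:mehler} reads
\[
H(\lambda\bz)-H(\bz)
=\int\Bigl[H\bigl(\bz+\sqrt{1-\lambda^{-2}}\,\by\bigr)-H(\bz)\Bigr]\rd m
-\int_{1/\lambda}^{1}(P_{t}Q)(\lambda\bz)\,\frac{\rd t}{t}\,.
\]
The bracket is $O(\jb{\by}^{2}\jb{\bz}^{-\gamma})$ by \eqref{eq:grad} and
\eqref{eq:peetre}. By the middle bound in \eqref{eq:smooth}, the last term is at
most a constant times
$\int_{1/\lambda}^{1}|t\lambda\bz|^{-\gamma}\,\rd t/t\leq|\bz|^{-\gamma}/\gamma$.
This proves \eqref{eq:cauchy}.
\end{proof}

\section{Asymptote for the Navier-Stokes problem}

The next statement is Theorem 2 of \citet{GW}, except that $\nu$ is now arbitrary.

\begin{thm}
\label{thm:main}
Let $\bu$ be a solution of \eqref{eq:ns}, with $\bff$ of compact support. Suppose
that for some $A,B\in\mathbb{R}$, $\varepsilon\in(0,1/2)$ and $\nu>0$,
\[
\bu=\bu_{\infty}+\bu_{h}+\bar{\bu}\,,\qquad
\bu_{h}=\frac{2A}{r}\be_{r}+\frac{2B}{r}\be_{\theta}\,,
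\]
where, for large $r$,
\begin{equation}
|\bar{u}_{r}|\leq\frac{\nu}{r^{1/2}}\e^{-r(1-\cos\theta)/2}
+\frac{\nu}{r^{1+\varepsilon}}\,,\qquad
|\bar{u}_{\theta}|\leq\frac{\nu}{r}\e^{-r(1-\cos\theta)/2}
+\frac{\nu}{r^{1+\varepsilon}}\,.\label{eq:hyp}
\end{equation}
Then there are a constant $C$ and a continuous $2\pi$-periodic function $\mu$ such
that, in $\Omega$,
\[
|\omega|\leq C\,r^{A(1-\cos\theta)+B\sin\theta}\,r^{-1/2}\,\e^{-r(1-\cos\theta)}
\]
and, uniformly in $\theta$,
\[
\omega=r^{A(1-\cos\theta)+B\sin\theta}
\left[\frac{\mu(\theta)}{r^{1/2}}+O\left(\frac{1}{r^{1/2+\varepsilon}}\right)\right]
\e^{-r(1-\cos\theta)}\,.
\]
\end{thm}

\begin{rem}
\citet{GW} derive \eqref{eq:hyp} from the velocity expansion of \citet{Babenko},
with $A=F_{1}/8\pi$ and $B=-F_{2}/8\pi$ in their convention for the net force
$\bF$. They take the data small so that $\nu$ is small. In the proof below, the
sizes of $\nu$, $A$ and $B$ affect only the radius $R$ and the constants.
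\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=\omega/w$, with $w$ as in \eqref{eq:w}. We must show that $h$ is bounded and
that $h=\mu(\theta)+O(r^{-\varepsilon})$. Since $h$ is continuous on
$\overline{\Omega}$, only large values of $r$ matter. A direct computation, carried
out in Lemma~\ref{lem:conj}, gives for any smooth $\varphi$
\begin{equation}
w^{-1}\left(\Delta-\bu\bcdot\bnabla\right)(w\varphi)=L\varphi
:=\Delta\varphi-2\partial_{r}\varphi+\bb\bcdot\bnabla\varphi+c\varphi\,,\label{eq:L}
\end{equation}
where, for large $r$,
\begin{equation}
|b_{r}|\lesssim\frac{1}{r^{1/2}}\,,\qquad|b_{\theta}|\lesssim\frac{\log r}{r}\,,\qquad
|c|\lesssim\frac{1}{r^{1+\varepsilon}}\,.\label{eq:coeff}
\end{equation}

We begin with the upper bound. For $\varphi=1-r^{-\varepsilon/2}$, the term
$-2\partial_{r}\varphi$ dominates:
\[
L\varphi=-\varepsilon\,r^{-1-\varepsilon/2}+O(r^{-1-\varepsilon})\,.
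\]
Fix $R>1$ so large that \eqref{eq:vort}, \eqref{eq:coeff} and $L\varphi\leq0$ hold
for $r\geq R$, and then $K>0$ such that $|\omega|\leq Kw\varphi$ on the circle
$r=R$. The two functions $\pm\omega-Kw\varphi$ are subsolutions of \eqref{eq:vort}
for $r\geq R$, and are nonpositive on that circle. They are also bounded above by
$|\omega|$, which tends to zero at infinity (Lemma~\ref{lem:zero}). The maximum
principle on $R<r<R'$, with $R'\to\infty$, shows that they are nonpositive. Hence
$|h|\leq K$ for $r\geq R$, which is the first claim. As $Lh=0$, the interior
estimate \eqref{eq:interior} also gives $|\bnabla h|\lesssim1$ for $r\geq R+1$.

We now pass to parabolic coordinates. Identify $\mathbb{R}^{2}$ with $\mathbb{C}$,
take a smooth function $\chi(r)$ equal to $0$ for $r\leq R+1$ and to $1$ for
$r\geq R+2$, and define on the whole plane
\[
H(\bz)=(\chi h)(\bz^{2}/4)\,.
\]
The map $\bz\mapsto\bx=\bz^{2}/4$ is holomorphic and homogeneous of degree two, and
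its derivative has modulus $|\bz|/2=r^{1/2}$. So for $r>R+2$,
\[
\Delta H=r\Delta h\,,\qquad\bz\bcdot\bnabla H=2r\partial_{r}h\,,\qquad
|\bnabla H|=r^{1/2}|\bnabla h|\,,
\]
as announced in \eqref{eq:square}. Thus $H$ is smooth and bounded,
$|\bnabla H|\lesssim\jb{\bz}$, and outside a compact set
$NH=-r(\bb\bcdot\bnabla h+ch)$. By \eqref{eq:coeff}, on all of $\mathbb{R}^{2}$,
\begin{equation}
|NH|\lesssim\jb{\bz}^{-2\varepsilon}
+\frac{|\bz\bcdot\bnabla H|+|\bnabla H|\log\jb{\bz}}{\jb{\bz}}\,.\label{eq:NH}
\end{equation}
In particular $|NH|\lesssim\jb{\bz}$. Inserting \eqref{eq:grad} into \eqref{eq:NH}
shows that, for $\gamma\in[-1,1)$,
\[
|NH|\lesssim\jb{\bz}^{-\gamma}\quad\Longrightarrow\quad
|NH|\lesssim\jb{\bz}^{-2\varepsilon}+\jb{\bz}^{-\gamma-1}\log\jb{\bz}\,.
\]
One application takes us from $\gamma=-1$ to $\gamma=\varepsilon-1/2$. Because
$2\varepsilon<\varepsilon+1/2$, a second one takes us to
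$\gamma=2\varepsilon\in(0,1)$. With this exponent, \eqref{eq:cauchy} becomes
\[
|h(r',\theta)-h(r,\theta)|\lesssim r^{-\varepsilon}\qquad
\text{for all }r'>r\geq R+2\text{ and all }\theta\,.
\]
Therefore $h(r',\cdot)$ converges uniformly, as $r'\to\infty$, to a continuous
periodic function $\mu$, and $|h(r,\theta)-\mu(\theta)|\lesssim r^{-\varepsilon}$.
\end{proof}

\begin{lem}
\label{lem:conj}
Under the hypothesis \eqref{eq:hyp}, the identity \eqref{eq:L} holds with
coefficients satisfying \eqref{eq:coeff}.
\end{lem}

\begin{proof}
Write $w=\e^{s-q}$, where
\[
q=r(1-\cos\theta)\,,\qquad s=\left(g-\tfrac{1}{2}\right)\log r\,,\qquad
g=A(1-\cos\theta)+B\sin\theta\,,
\]
and let
$\bk=-\bnabla q=\be_{1}-\be_{r}=-(1-\cos\theta)\be_{r}-\sin\theta\,\be_{\theta}$.
The product rule gives \eqref{eq:L} with
\begin{align*}
\bb&=2\be_{r}+2(\bk+\bnabla s)-\bu=2\bnabla s-\bu_{h}-\bar{\bu}\,,\\
c&=\Delta s-\frac{1}{r}+|\bk+\bnabla s|^{2}-\bu\bcdot(\bk+\bnabla s)\\
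&=\Bigl[|\bk|^{2}-2\be_{1}\bcdot\bk\Bigr]
-\Bigl[\frac{1}{r}+2\partial_{r}s+\bu_{h}\bcdot\bk\Bigr]
+\Delta s+(\bb-\bnabla s)\bcdot\bnabla s-\bar{\bu}\bcdot\bk\,.
\end{align*}
The first bracket vanishes because $|\bk-\be_{1}|=1$. The second vanishes because
$2\partial_{r}s=(2g-1)/r$ and $\bu_{h}\bcdot\bk=-2g/r$. Next,
\[
|\partial_{r}s|\lesssim\frac{1}{r}\,,\qquad
|\be_{\theta}\bcdot\bnabla s|\lesssim\frac{\log r}{r}\,,\qquad
|\Delta s|\lesssim\frac{\log r}{r^{2}}\,.
\]
Together with \eqref{eq:hyp}, this gives the bounds on $b_{r}$ and $b_{\theta}$, and
then $\Delta s+(\bb-\bnabla s)\bcdot\bnabla s=O(r^{-3/2})$. For the last term,
$|k_{r}|=q/r\leq2$ and $|k_{\theta}|\leq\min\bigl(1,\sqrt{2q/r}\bigr)$, so
\[
|\bar{\bu}\bcdot\bk|\leq\frac{\nu}{r^{3/2}}\bigl(q+\sqrt{2q}\bigr)\e^{-q/2}
+\frac{3\nu}{r^{1+\varepsilon}}\lesssim\frac{1}{r^{1+\varepsilon}}\,.\qedhere
\]
\end{proof}

The last lemma is a standard consequence of local regularity. We include a proof
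to make clear that nothing is assumed about $\bnabla\bu$ at infinity.

\begin{lem}
\label{lem:zero}
The vorticity of a solution of \eqref{eq:ns} tends to zero as $|\bx|\to\infty$.
\end{lem}

\begin{proof}
For large $|\bx|$, let $D\subset D'$ be the disks of radii $1$ and $2$ centered at
$\bx$. Let $\eta\in C_{c}^{\infty}(D')$ be a translate of a fixed cutoff function,
with $\eta=1$ on $D$. Testing \eqref{eq:vort} with $\eta^{4}\omega$ gives
\[
\|\eta^{2}\bnabla\omega\|_{2}^{2}
=-\int\eta\omega\,(4\bnabla\eta+\eta\bu)\bcdot\eta^{2}\bnabla\omega\,,
\qquad\text{so}\qquad\|\eta^{2}\bnabla\omega\|_{2}\lesssim\|\eta\omega\|_{2}\,.
\]
Since $\omega$ is the curl of $\bu-\bu_{\infty}$, another integration by parts gives
\[
\|\eta\omega\|_{2}^{2}
\leq\|\bu-\bu_{\infty}\|_{L^{2}(D')}\,\|\bnabla(\eta^{2}\omega)\|_{2}
\lesssim\|\bu-\bu_{\infty}\|_{L^{2}(D')}\,\|\eta\omega\|_{2}\,.
\]
By \eqref{eq:interior}, $|\omega(\bx)|\lesssim\|\bu-\bu_{\infty}\|_{L^{2}(D')}$,
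which tends to zero.
\end{proof}

\end{document}
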